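\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ehzcap}{c_{_{\rm EHZ}}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ind}{\mathrm{ind}_{\mathrm{FR}}}

\title{A short proof that generalized Zoll bodies are cuts additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haim-Kislev proved that the Ekeland--Hofer--Zehnder capacity of a generalized Zoll convex body is additive under hyperplane cuts, provided that the characteristic dynamics is well defined. We give a short proof of this theorem. The non-contractibility of the sphere produces an action-minimizing closed characteristic with a chord in a prescribed direction, and Clarke's inequality is applied to the two resulting loops.

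A separate argument shows that the assumption on the dynamics can be dropped. It also shows that the boundary of every generalized Zoll body is covered by action minimizers.
\end{abstract}

\section{Introduction and results}

Consider a convex body $K$ in $\R^{2n}$, with the symplectic form $\omega=\sum_i dp_i\wedge dq_i$. Its Ekeland--Hofer--Zehnder capacity $\ehzcap(K)$ is the least action of a closed characteristic on $\partial K$, where characteristics are defined through normal cones if $\partial K$ is not smooth. A closed characteristic with this action is called a \emph{systole}. We write $\Sys(K)$ for the $S^1$-space of parametrized systoles (see Section~\ref{clarkeSection}).

A smooth convex body is \emph{Zoll} if systoles foliate its boundary. Such bodies locally maximize the systolic ratio \cite{ABHS,AB}, and Ginzburg, G\"urel and Mazzucchelli \cite{GGM} characterized them by the equality of the first and the $n$-th spectral invariants. Matijevi\'c \cite{Mat} used this to extend the notion to arbitrary convex bodies: $K$ is \emph{generalized Zoll} if the Fadell--Rabinowitz index of its systoles satisfies
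\[
\ind(\Sys(K))\ge n .
\]
This condition is equivalent to the equality $c_1(K)=c_n(K)$ of Gutt--Hutchings capacities \cite[Theorem 1.7]{Mat}, and in particular it is invariant under translations and dilations. We take the index condition as the definition, with coefficients in an arbitrary fixed field.

\subsection{The Zoll property and hyperplane cuts}

Following Haim-Kislev \cite{HK25}, we call $K$ \emph{cuts additive} if
\[
\ehzcap(K)=\ehzcap(K_1)+\ehzcap(K_2)
\]
whenever a hyperplane through the interior of $K$ divides it into $K_1$ and $K_2$. The characteristic dynamics is called \emph{well defined} if each boundary point lies on only one characteristic, up to reparametrization. Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{HK25}}]\label{mainThm}
If a convex body $K\subset\R^{2n}$ is generalized Zoll and its characteristic dynamics is well defined, then $K$ is cuts additive.
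\end{theorem}

The inequality $\ehzcap(K)\le\ehzcap(K_1)+\ehzcap(K_2)$ holds for all convex bodies \cite{HK19}, so the point is the opposite one. The proof in \cite{HK25} starts from a systole of $K_1$ that runs along the hyperplane in a single segment, as provided by the methods of \cite{HK19}. The remaining arc is continued to a systole of $K$, and a rearrangement argument confines the continuation to $K_2$. This leaves two possible values for $\ehzcap(K_1)+\ehzcap(K_2)$. One of them is excluded by moving the hyperplane, using the continuity of the capacity and an upper bound on the systolic ratio.

We do not study the systoles of the pieces at all. Clarke's principle bounds their capacities from above by means of \emph{arbitrary} loops, so there is no need to know on which side of the hyperplane an arc lies. One systole of $K$ with a suitable chord is enough, and it exists as soon as the evaluation map
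\[
\ev:\Sys(K)\to\partial K,\qquad \ev(\gamma)=\gamma(0),
\]
is not null-homotopic. This is Proposition~\ref{superProp}, the core of the proof. In the setting of Theorem~\ref{mainThm}, the map $\ev$ is a homeomorphism onto a sphere. We also give a direct proof of subadditivity, so that the only symplectic input is Clarke's formula \eqref{clarkeEq}.

\subsection{Bodies with non-unique characteristics}

Proposition~\ref{superProp} makes no use of uniqueness, and this leads to a stronger statement.

\begin{theorem}[Generalized Zoll implies cuts additive]\label{generalThm}
Every convex body $K\subset\R^{2n}$ satisfies $\ind(\Sys(K))\le n$. If $K$ is generalized Zoll, then it is cuts additive and every point of $\partial K$ lies on a systole.
\end{theorem}

The bound on the index answers Question 1 of \cite{Mat}, where the bound $4n^3$ was obtained. The last assertion answers the first part of Question 2 there, which is also raised in \cite{HK25}. We have not found these statements in the literature. The partial converse \cite[Theorem 2]{HK25} is not treated here.

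\subsection{Further discussion of earlier work}

For the ball, superadditivity is due to Zehmisch \cite{Zeh} and subadditivity to Akopyan, Karasev and Petrov \cite{AKP}. Subadditivity for all convex bodies was derived in \cite{HK19} from a combinatorial formula for polytopes, and Irie \cite{Irie} gave another proof using symplectic homology. Our proof of it keeps the rescaling and gluing step of \cite{HK19}, and replaces the combinatorial formula by a Lagrange multiplier.

The link between additivity and chords in the characteristic direction of the hyperplane comes from \cite{HK25}. Splitting a loop along a chord within Clarke's principle also appears in \cite{AK}. Lemma~\ref{homeoLemma} is due to Matijevi\'c \cite[Theorem 1.7]{Mat}, following \cite{GGM} in the smooth case, and we include a proof. The reordering of arcs in Lemma~\ref{triangleLemma} is a device from \cite{HK19,HK25}. For $n=1$, the non-vanishing in Lemma~\ref{fourierLemma} is a consequence of the Rad\'o--Kneser--Choquet theorem (see \cite{Dur}).

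\medskip\medskip

\noindent{\bf Structure of the paper:}
Section~\ref{clarkeSection} fixes notation and proves the two inequalities between $\ehzcap(K)$ and $\ehzcap(K_1)+\ehzcap(K_2)$. Theorem~\ref{mainThm} is deduced in Section~\ref{zollSection}. Section~\ref{generalSection}, which is not needed for Theorem~\ref{mainThm}, contains the proof of Theorem~\ref{generalThm}.

\section{Clarke's duality and hyperplane cuts}\label{clarkeSection}

Identify $\R^{2n}$ with $\C^n$ through $p+iq$, and let $J$ be multiplication by $i$, so that $\omega(x,y)=\langle Jx,y\rangle$. Let $h_K(v)=\max_{x\in K}\langle x,v\rangle$ be the support function of $K$. For a Lipschitz path $z$ put
\[
\Phi_K(z)=\frac12\int h_K(-J\dot z)\,dt .
\]
This quantity is additive under concatenation, positively $1$-homogeneous in $z$, and unchanged when $z$ is translated. If $z$ is closed, its action is
\[
\A(z)=\frac12\int\omega(z,\dot z)\,dt=\int_z\lambda,\qquad \lambda=\sum_i p_i\,dq_i .
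\]
Clarke's dual action principle \cite{Cla} (see \cite{AAO08} for this form, and \cite{AAO14} for non-smooth bodies) states that for every convex body
\begin{equation}\label{clarkeEq}
\ehzcap(K)=\inf\{\Phi_K(z)^2 : z\text{ closed},\ \A(z)=1\}.
\end{equation}
The position of the origin is irrelevant here, since translating $K$ does not change $\Phi_K$ on loops. Both functionals are continuous in $W^{1,1}$, so the infimum may be taken over polygonal loops. By homogeneity, every loop satisfies
\begin{equation}\label{isoEq}
\A(z)\le\frac{\Phi_K(z)^2}{\ehzcap(K)} .
\end{equation}

Whenever we discuss $\Sys(K)$, we assume that $K$ is \emph{normalized}, meaning that $0\in\operatorname{int}K$ and $\ehzcap(K)=1$. Then $\Sys(K)$ consists of the Lipschitz loops $\gamma:S^1=\R/\mathbb{Z}\to\partial K$ with
\[
\langle\gamma,-J\dot\gamma\rangle=h_K(-J\dot\gamma)=2\quad\text{almost everywhere}.
\]
The first equality says that $-J\dot\gamma$ is an outer normal to $K$ at $\gamma$, and the second fixes the parametrization. Thus
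\begin{equation}\label{normEq}
\A(\gamma)=1,\qquad \Phi_K(\gamma|_{[s,t]})=t-s .
\end{equation}
Systoles are simple curves, because a proper closed sub-arc would be a closed characteristic of action less than $1$. Hence $S^1$ acts freely on $\Sys(K)$ by time shifts. We use the $C^0$ topology, in which $\Sys(K)$ is compact \cite[Section 2.1]{Mat}.

For a cut through an interior point, which we take to be the origin, we denote by $u$ a unit normal to the hyperplane and write
\[
K_1=\{x\in K:\langle x,u\rangle\ge0\},\qquad K_2=\{x\in K:\langle x,u\rangle\le0\}.
\]
Note that $0\le h_{K_i}\le h_K$ and $h_{K_1}(-u)=h_{K_2}(u)=0$.

\begin{proposition}[Superadditivity]\label{superProp}
Let $K$ be normalized, and suppose that $\ev:\Sys(K)\to\partial K$ is not null-homotopic. Then $\ehzcap(K_1)+\ehzcap(K_2)\le1$ for every cut through the origin.
\end{proposition}

\begin{proof}
Put $\kappa_i=\ehzcap(K_i)$ and $T=\kappa_1/(\kappa_1+\kappa_2)$. We claim that some $\gamma\in\Sys(K)$ satisfies
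\begin{equation}\label{chordEq}
\gamma(T)-\gamma(0)=\ell\,Ju\qquad\text{with }\ell\ge0 .
\end{equation}
Otherwise, the map $\gamma\mapsto\gamma(T)-\gamma(0)$ takes values in the complement of the closed ray $[0,\infty)Ju$. This complement is a contractible subset of $\R^{2n}\setminus\{0\}$, so the map is null-homotopic in $\R^{2n}\setminus\{0\}$. It is also homotopic there to $-\ev$ through the maps $\gamma\mapsto s\gamma(T)-\gamma(0)$, since for $0\le s<1$ the point $s\gamma(T)$ is interior to $K$. As $\R^{2n}\setminus\{0\}$ retracts onto $\partial K$, this contradicts the assumption on $\ev$.

Take $\gamma$ as in \eqref{chordEq}, and close the arcs $\gamma|_{[0,T]}$ and $\gamma|_{[T,1]}$ by straight segments to get loops $z_1$ and $z_2$. The segments are opposite, so $\A(z_1)+\A(z_2)=1$. Their displacements are $-\ell Ju$ and $\ell Ju$, so they contribute $\frac12h_{K_1}(-\ell u)=0$ to $\Phi_{K_1}(z_1)$ and $\frac12h_{K_2}(\ell u)=0$ to $\Phi_{K_2}(z_2)$. From $0\le h_{K_i}\le h_K$ and \eqref{normEq} we get
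\[
0\le\Phi_{K_1}(z_1)\le T,\qquad 0\le\Phi_{K_2}(z_2)\le1-T .
\]
Applying \eqref{isoEq} to $K_1$ and to $K_2$ gives
\[
1=\A(z_1)+\A(z_2)\le\frac{T^2}{\kappa_1}+\frac{(1-T)^2}{\kappa_2}=\frac1{\kappa_1+\kappa_2}.\qedhere
\]
\end{proof}

\begin{proposition}[Subadditivity, {\cite[Theorem 1.8]{HK19}}]\label{subProp}
Every cut of a convex body $K$ satisfies $\ehzcap(K)\le\ehzcap(K_1)+\ehzcap(K_2)$.
\end{proposition}

\begin{proof}
After a translation and a unitary map, the cut passes through $0\in\operatorname{int}K$, with $u=\partial_{p_1}$ and $Ju=\partial_{q_1}$. Set $u_1=u$ and $u_2=-u$. Since $K$ has points with $\langle x,u_i\rangle>0$, Lagrange duality for the constraint $\langle x,u_i\rangle\ge0$ (see \cite[Section 28]{Roc}) gives
\[
h_{K_i}(v)=\min_{a\ge0}h_K(v+au_i).
\]
For $i=1,2$, let $z_i:[0,1]\to\R^{2n}$ be any polygonal loop of action $1$. Start it at a minimum of $\langle z_i,u_i\rangle$ and translate it so that $z_i(0)=0$. Then $\langle z_i,u_i\rangle\ge0$ throughout. Choose a piecewise constant function $a_i\ge0$ with $h_{K_i}(-J\dot z_i)=h_K(-J\dot z_i+a_iu_i)$, and define
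\[
w_i(t)=z_i(t)+\Big(\int_0^ta_i\Big)Ju_i .
\]
The path $w_i$ runs from $0$ to $\ell_iJu_i$ for some $\ell_i\ge0$, and differs from $z_i$ only in the coordinate $q_1$. Therefore
\[
\Phi_K(w_i)=\Phi_{K_i}(z_i),\qquad \int_{w_i}\lambda=1+\int_0^1a_i\langle z_i,u_i\rangle\,dt\ge1 .
\]
Pick $\alpha_1,\alpha_2\ge0$ with $\alpha_1^2+\alpha_2^2=1$ and $\alpha_1\ell_1=\alpha_2\ell_2$. The path $\alpha_1w_1$ followed by $\alpha_1\ell_1Ju+\alpha_2w_2$ is a closed loop $w$. Since $\lambda$ is invariant under translations along $Ju$, we have $\A(w)\ge\alpha_1^2+\alpha_2^2=1$. By \eqref{isoEq} and the Cauchy--Schwarz inequality,
\[
\ehzcap(K)\le\big(\alpha_1\Phi_{K_1}(z_1)+\alpha_2\Phi_{K_2}(z_2)\big)^2\le\Phi_{K_1}(z_1)^2+\Phi_{K_2}(z_2)^2 .
\]
Now take the infimum over $z_1$ and $z_2$.
\end{proof}

\section{From Zoll to cuts additivity}\label{zollSection}

In this section we complete the proof of Theorem~\ref{mainThm}. Let $X$ be a compact metric space with a free $S^1$-action, and let $e\in\check H^2(X/S^1)$ be the Euler class of $\pi:X\to X/S^1$ in Alexander--Spanier cohomology. The index $\ind(X)$ is the least $k$ with $e^k=0$ \cite{FR}. It is finite, because $X/S^1$ is covered by finitely many open sets over which $\pi$ is trivial. We use the following exact portion of the Gysin sequence, which is natural with respect to equivariant maps:
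\begin{equation}\label{gysinEq}
\check H^{k+1}(X)\xrightarrow{\ \pi_*\ }\check H^k(X/S^1)\xrightarrow{\ \cup e\ }\check H^{k+2}(X/S^1).
\end{equation}

\begin{lemma}[\cite{Mat}]\label{homeoLemma}
If $K$ is normalized and satisfies the hypotheses of Theorem~\ref{mainThm}, then $\ev:\Sys(K)\to\partial K$ is a homeomorphism.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Given a cut, translate and dilate so that $K$ is normalized and the hyperplane contains the origin. The sphere $\partial K$ is not contractible, so by Lemma~\ref{homeoLemma} the map $\ev$ is not null-homotopic. Propositions~\ref{superProp} and~\ref{subProp} now give $\ehzcap(K_1)+\ehzcap(K_2)=\ehzcap(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{homeoLemma}]
As the dynamics is well defined, $\ev$ is injective, and hence embeds the compact space $X=\Sys(K)$ in $\partial K\cong S^{2n-1}$. If it is not onto, Alexander duality gives $\check H^k(X)=0$ for all $k\ge2n-1$. By \eqref{gysinEq}, multiplication by $e$ is then injective in degrees at least $2n-2$. Since $e^{n-1}\ne0$, no power of $e$ vanishes, contrary to the finiteness of the index.
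\end{proof}

\section{Removing the assumption on the dynamics}\label{generalSection}

To prove Theorem~\ref{generalThm}, we deform $\ev$ to an equivariant map, namely the first Fourier coefficient. Throughout this section $K$ is an arbitrary normalized convex body. For $\gamma\in\Sys(K)$, let
\begin{align*}
\Delta(r,s,t)&=\omega\big(\gamma(s)-\gamma(r),\gamma(t)-\gamma(r)\big)\\
&=\omega(\gamma(r),\gamma(s))+\omega(\gamma(s),\gamma(t))+\omega(\gamma(t),\gamma(r))
\end{align*}
be twice the symplectic area of an inscribed triangle. This is an alternating function on $(S^1)^3$.

\begin{lemma}\label{triangleLemma}
If $r<s<t<r+1$, then $\Delta(r,s,t)\ge0$.
\end{lemma}

\begin{proof}
The three points divide $\gamma$ into three arcs. The action of $\gamma$ is $\frac12\Delta(r,s,t)$ plus the actions of these arcs, each closed by its chord. Translate the arcs and join them again with the first two interchanged. The resulting loop $z$ has $\Phi_K(z)=1$, and in its action only the term of the triangle changes, by reversing its sign. Thus $\A(z)=1-\Delta(r,s,t)$, while $\A(z)\le1$ by \eqref{isoEq}.
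\end{proof}

\begin{lemma}\label{fourierLemma}
The map $F:\Sys(K)\to\C^n$ given by $F(\gamma)=\int_0^1e^{-2\pi it}\gamma(t)\,dt$ has no zeros, and is homotopic to $\ev$ in $\C^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $F(\gamma)=a-Jb$, where
\[
a=\int_0^1\cos(2\pi t)\,\gamma(t)\,dt,\qquad b=\int_0^1\sin(2\pi t)\,\gamma(t)\,dt .
\]
The analogue of $\Delta$ for the unit circle in the plane is the alternating function
\[
\delta(r,s,t)=\sin2\pi(s-r)+\sin2\pi(t-s)+\sin2\pi(r-t),
\]
which is positive for $r<s<t<r+1$. By Lemma~\ref{triangleLemma}, we have $\Delta\delta\ge0$ everywhere, with equality only where $\Delta=0$. Moreover $\Delta\not\equiv0$, as otherwise $\gamma$ would lie in an affine isotropic subspace and have zero action. Using cyclic symmetry and integrating out one variable, we obtain
\[
0<\iiint\Delta\,\delta=3\iint\omega(\gamma(r),\gamma(s))\sin2\pi(s-r)\,dr\,ds=6\,\omega(a,b).
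\]
Hence
\[
\langle F(\gamma),-Jb\rangle=\omega(a,b)+|b|^2>0 .
\]
Next, let $d=\gamma(0)-\gamma(\frac12)$, which is non-zero because $\gamma$ is simple. By Lemma~\ref{triangleLemma}, the function $\omega(d,\gamma(t)-\gamma(0))=\Delta(0,t,\frac12)$ is non-negative on $[0,\frac12]$ and non-positive on $[\frac12,1]$. Therefore
\[
\langle d,-Jb\rangle=\omega(d,b)=\int_0^1\sin(2\pi t)\,\Delta(0,t,\tfrac12)\,dt\ge0 .
\]
It follows that the segment from $F(\gamma)$ to $d$ avoids the origin. So does the segment from $d$ to $\gamma(0)$, since $s\gamma(\frac12)$ is interior to $K$ for $0\le s<1$. Both segments depend continuously on $\gamma$, and together they give the homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalThm}]
Let $X=\Sys(K)$. Since $F(\gamma(\cdot+\theta))=e^{2\pi i\theta}F(\gamma)$, the map $f=F/|F|:X\to S^{2n-1}$ is equivariant for the Hopf action. Hence $e$ is the pull-back of the Euler class $e_0\in\check H^2(\C P^{n-1})$. From $e_0^n=0$ we get $e^n=0$, that is, $\ind(X)\le n$.

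By \eqref{gysinEq} for the sphere, $e_0^{n-1}=\pi_*\sigma$ for some $\sigma\in\check H^{2n-1}(S^{2n-1})$. Naturality gives $e^{n-1}=\pi_*f^*\sigma$. If $K$ is generalized Zoll, then $e^{n-1}\ne0$, so $f^*\sigma\ne0$ and $f$ is not null-homotopic. By Lemma~\ref{fourierLemma}, neither is $\ev:X\to\partial K$. In particular $\ev$ is surjective, so every boundary point lies on a systole. The argument applies with any interior point as the origin, and Propositions~\ref{superProp} and~\ref{subProp} show that $K$ is cuts additive.
\end{proof}

\end{document}
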